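\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eq}{\mathfrak{eq}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{A short proof of the complete intersection theorem\\ for equivariant models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casanellas, Fern\'andez-S\'anchez and Micha{\l}ek constructed a complete intersection that coincides with the phylogenetic variety of an equivariant model near the general \emph{points of no evolution}. Their proof combines an identifiability theorem with the computation of the rank of a Jacobian matrix, and it requires a hypothesis on claw trees. We show that one substitution in a polynomial identity is enough to prove that their equations generate the ideal locally. This gives their theorem for all trees and all equivariant models, without the claw tree hypothesis (see Theorem~\ref{main}). As a complement, we give explicit local equations for every claw tree, so that for a model on $\kappa$ states the whole complete intersection can be written in degree at most $\kappa+1$.
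\end{abstract}

\section{Introduction}

A Markov model of evolution on a tree determines an algebraic variety, the closure of the set of distributions that the model produces at the leaves. Generators of its ideal are hard to find. For applications, however, one mostly needs equations near the \emph{points of no evolution}, which arise when all substitution matrices are the identity. There one may hope for as few equations as the codimension allows.

Such equations were found in \cite{CF08} for the Kimura 3-parameter model and in \cite{CFMgroup} for abelian group-based models. Casanellas, Fern\'andez-S\'anchez and Micha{\l}ek then treated general equivariant models \cite[Theorem 5.4]{CFM}. They cut the tree at an edge, pull back the equations of the two pieces, and add certain minors of the thin flattening of \cite{CF11}. To prove that this works, they compute the dimension of the variety from Chang's identifiability theorem \cite{Chang}, and then show that the Jacobian matrix of the equations has maximal rank. The second step needs a \emph{claw tree hypothesis}, which they verify for the tripod in several models. The construction has since been adapted to a time-reversible model in \cite{CHT}. In \cite{CF23}, Chang's method is used to show that an equivariant variety is a component of a linear section of the general Markov variety.

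Here we prove the theorem of \cite{CFM}, for the same equations, by a direct argument. View a tensor as a matrix $P$, with rows and columns indexed by the states on the two sides of the edge. Modulo the chosen minors, $P$ is a product $QMS$, where $Q$ and $S$ are its marginals on the two pieces and $M$ is the inverse of a marginal on two leaves. If $f$ vanishes on the variety of the tree, then $f(QMS)$, as a polynomial in three independent matrices, is a combination of equations of the two pieces. Substituting the marginals expresses $f$ in terms of the proposed equations (Proposition~\ref{ideal}). The same factorization shows that the number of equations is the codimension (Lemma~\ref{count}). The proof uses no identifiability theorem, no Jacobian matrix and no claw tree hypothesis, and the dimension need not be known beforehand.

The closest earlier argument is due to Draisma and Kuttler \cite[Section 4]{DK}, who build on the description by Allman and Rhodes \cite{AR08} of the gluing of trees as matrix multiplication. The idea of pulling $f$ back to a product of varieties is taken from \cite{DK}. To return to the original space, Draisma and Kuttler use the Reynolds operator and the first fundamental theorem of invariant theory, and they obtain a much larger, global system of generators. Our observation is that locally one can return through an explicit section of the multiplication map, and that this produces exactly the equations of \cite{CFM}. The section comes from the classical Schur complement formula; factorizations through inverses of marginals are also familiar from spectral methods for latent trees \cite{PSX}. A dimension formula for the gluing of networks, related to Lemma~\ref{count}, appears in \cite[Theorem 3.6]{CFGHS}. Our proofs assume none of the results of these papers, only textbook facts.

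Sections 2 and 3 fix the notation for representations and for models. Section 4 recalls the equations of \cite{CFM} and proves two elementary lemmas about them, and Section 5 proves the theorem. As in \cite{CFM}, the theorem takes local equations for claw trees as input. Section 6, on which its proof does not depend, supplies this input explicitly for all models and all degrees.

\section{Background on representation theory}

We work over $\CC$. Let $\Sigma$ be a set of $\kappa$ states, let $G$ be a group of permutations of $\Sigma$, and let $W$ be the permutation representation with basis $\Sigma$. Put $\one=\sum_{x\in\Sigma}x$. For a finite set $L$, the representation $W_L=\bigotimes_{l\in L}W$ has the words in $\Sigma^L$ as a basis.

Let $N_1,\dots,N_t$ be the irreducible representations of $G$, with $N_1$ trivial, and put $\FF_k(V)=\Hom_G(N_k,V)$. An equivariant map $F:V\to V'$ induces linear maps $F_k:\FF_k(V)\to\FF_k(V')$. By Maschke's theorem and Schur's lemma \cite[Chapters 1--2]{Serre}, the assignment $F\mapsto(F_k)_k$ is a linear isomorphism
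\begin{equation}\label{schur}
\Hom_G(V,V')\cong\bigoplus_{k=1}^t\Hom_\CC(\FF_k(V),\FF_k(V')),
\end{equation}
and it preserves composition, injectivity and surjectivity.

Write $m_k(s)=\dim\FF_k(\otimes^sW)$ and $m_k=m_k(1)$. In particular, $m_1(s)=\dim(\otimes^sW)^G$ is the number of $G$-orbits in $\Sigma^s$. If $A$ and $B$ are disjoint sets of sizes $a$ and $b$, we read a tensor in $W_{A\cup B}$ as a matrix with rows indexed by $\Sigma^A$ and columns by $\Sigma^B$, its \emph{flattening}. This identifies $(W_{A\cup B})^G$ with $\Hom_G(W_B,W_A)$, and \eqref{schur} gives
\begin{equation}\label{mult}
m_1(a+b)=\sum_k m_k(a)\,m_k(b).
\end{equation}

\section{Equivariant models and their varieties}

All trees have at least three leaves and no node of degree two. We write $L(T)$ and $E(T)$ for the leaves and edges of $T$. The \emph{claw tree} $T_d$ has one interior node and $d$ leaves. Let $R=\Hom_G(W,W)$ be the algebra of matrices $M$ with $M_{gx,gy}=M_{x,y}$ for all $g\in G$. It has dimension $m_1(2)$, and its invertible matrices form a group $R^\times$, open in $R$.

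\begin{defn}
Orient the edges of $T$. To matrices $M^e\in R$, $e\in E(T)$, associate the tensor $p\in(W_{L(T)})^G$ with coordinates
\begin{equation}\label{param}
p_w=\sum_x\ \prod_{e=(u,v)}M^e_{x_u,x_v},\qquad w\in\Sigma^{L(T)},
\end{equation}
where $x$ runs over the assignments of states to all nodes that agree with $w$ on the leaves. The \emph{phylogenetic variety} $CV_G(T)$ is the Zariski closure of the set of these tensors. It is irreducible, and its codimension is taken in $(W_{L(T)})^G$.
\end{defn}

The orientation is irrelevant because $R$ is closed under transposition. A root distribution $\pi\in W^G$ would add nothing, since $\diag(\pi)\in R$ can be absorbed into an edge at the root.

\begin{defn}
The \emph{points of no evolution} on $n$ leaves are the tensors $\pi_n=\sum_x\pi_x\,x^{\otimes n}$ with $\pi\in W^G$. We say that $\pi$ has \emph{full support} if every $\pi_x$ is nonzero. A statement holds for \emph{general} points of no evolution if it holds for all $\pi$ in a dense open subset of $W^G$.
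\end{defn}

Placing $\diag(\pi)$ on one edge and the identity on the others shows that $\pi_n\in CV_G(T)$. A general $\pi$ has full support, because $\one\in W^G$.

Let $X$ be a subvariety of an affine space, and let $\OO_p$ be the local ring of that space at a point $p$. A list of polynomials \emph{defines $X$ at $p$} if it generates $I(X)\OO_p$. As ideals are finitely generated, this is the same as defining $X$ scheme theoretically on a Zariski open neighborhood of $p$.

\section{Equations for the complete intersection}

Let $T$ have $n$ leaves and an interior edge $e$. Removing $e$ splits the leaves into sets $A$ and $B$ of sizes $a,b\geq2$. Choose leaves $\alpha\in A$ and $\beta\in B$. Let $T_A$ consist of $e$ and the side of $T$ that contains $A$, and label its new leaf $\beta$. Define $T_B$ symmetrically, with new leaf $\alpha$. By flattening, we view the three varieties as varieties of matrices:
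\begin{gather*}
X=CV_G(T)\subset\Hom_G(W_B,W_A),\\
X_A=CV_G(T_A)\subset\Hom_G(W,W_A),\qquad X_B=CV_G(T_B)\subset\Hom_G(W_B,W).
\end{gather*}

Let $\sigma:W_A\to W$ send a word to its letter at $\alpha$, and let $\iota:W\to W_B$ send $y$ to $y\otimes\one\otimes\dots\otimes\one$, with $y$ in position $\beta$. Both maps are equivariant. For $P\in\Hom_G(W_B,W_A)$, the matrices
\[
P\iota,\qquad \sigma P,\qquad P^0:=\sigma P\iota
\]
are the \emph{marginals} of $P$ on $A\cup\{\beta\}$, $\{\alpha\}\cup B$ and $\{\alpha,\beta\}$: they are obtained by summing over the states at the other leaves. In particular,
\begin{equation}\label{noevol}
\pi_n\iota=\pi_{a+1},\qquad \sigma\pi_n=\pi_{b+1},\qquad (\pi_n)^0=\diag(\pi).
\end{equation}

\subsection{Edge invariants}

Since $\iota_k$ is injective and $\sigma_k$ is surjective, there are bases of $\FF_k(W)$, $\FF_k(W_A)$ and $\FF_k(W_B)$ in which $\iota_k=\binom{I}{0}$ and $\sigma_k=(I\ \ 0)$. Fix any such bases. The \emph{thin flattening} of $P$ then consists of the $m_k(a)\times m_k(b)$ matrices
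\[
P_k=\begin{pmatrix}P^0_k&Y_k\\ Z_k&C_k\end{pmatrix},\qquad k=1,\dots,t,
\]
whose upper left $m_k\times m_k$ blocks represent the marginal $P^0$. Let $\eq_{A|B}$ be the list of the minors of order $m_k+1$ of $P_k$ that contain $P^0_k$, for all $k$. (If $m_k=0$, these are the entries of $P_k$, and $\det P_k^0=1$.) These are the edge invariants selected in \cite[Section 4.2]{CFM}; a change of basis among the first $m_k$ rows or columns only rescales them. By \eqref{mult}, their number is
\begin{equation}\label{number}
\begin{split}
|\eq_{A|B}|&=\sum_k(m_k(a)-m_k)(m_k(b)-m_k)\\
&=m_1(n)-m_1(a+1)-m_1(b+1)+m_1(2).
\end{split}
\end{equation}
On the open set where $P^0$ is invertible, put
\[
\widehat P=(P\iota)\,(P^0)^{-1}\,(\sigma P).
\]

\begin{lem}\label{complement}
Let $p$ be a point with $p^0$ invertible. Then $\eq_{A|B}$ and the entries of $P-\widehat P$ generate the same ideal of $\OO_p$.
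\end{lem}

\begin{proof}
We may compute the entries in the linear coordinates given by \eqref{schur}. There,
\[
(P-\widehat P)_k=P_k-\begin{pmatrix}P^0_k\\ Z_k\end{pmatrix}(P^0_k)^{-1}\begin{pmatrix}P^0_k&Y_k\end{pmatrix}
=\begin{pmatrix}0&0\\0&C_k-Z_k(P^0_k)^{-1}Y_k\end{pmatrix}.
\]
By Schur's determinant formula, the chosen minors of $P_k$ are the entries of the lower right block multiplied by $\det P^0_k$, which is a unit of $\OO_p$.
\end{proof}

\subsection{Equations from the two subtrees}

The following properties of the parametrization are well known (cf.\ \cite{AR08,DK}).

\begin{lem}\label{glue}
\begin{enumerate}
\item[\rm(a)] If $P\in X$, then $P\iota\in X_A$, $\sigma P\in X_B$, and $\eq_{A|B}$ vanishes at $P$.
\item[\rm(b)] If $Q\in X_A$, $M\in R$ and $S\in X_B$, then $MS\in X_B$ and $QMS\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuity it suffices to consider points of the form \eqref{param}. Orient $e$ from the side of $A$ to the side of $B$. In \eqref{param}, fix the states at the two ends of $e$ and sum over the other interior nodes of each side separately. This gives matrices $F\in\Hom_G(W,W_A)$ and $H\in\Hom_G(W_B,W)$, each depending only on the parameters of its own side. The parametrized points of $X$, $X_A$ and $X_B$ are exactly the products $FMH$, $FM$ and $MH$, where $M\in R$ is the matrix on $e$.

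For $P=FMH$ we have $P\iota=F(MH\iota)$ and $\sigma P=(\sigma FM)H$, and the factors in parentheses lie in $R$. Moreover, $P_k=F_kM_kH_k$ has rank at most $m_k$. This proves (a). For $Q=FM'$ and $S=M''H$ we have $MS=(MM'')H$ and $QMS=F(M'MM'')H$, which proves (b).
\end{proof}

\begin{defn}[{\cite[Section 5]{CFM}}]\label{eqT}
Suppose that a list of polynomials $\eq_{T_d}$ on $(\otimes^dW)^G$ is given for each degree $d$ of an interior node of $T$. If $T$ is not a claw tree, choose $e,\alpha,\beta$ as above and define recursively
\[
\eq_T=\eq_A\cup\eq_B\cup\eq_{A|B},
\]
where $\eq_A=\{g(P\iota):g\in\eq_{T_A}\}$ and $\eq_B=\{h(\sigma P):h\in\eq_{T_B}\}$.
\end{defn}

The recursion makes sense because $T_A$ and $T_B$ have fewer leaves than $T$, and their interior nodes have the same degrees as in $T$. In \cite{CFM} the edge is chosen so that $T_B$ is a claw tree; we allow any choice.

\section{The main result}

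We keep the notation of Section 4. The following proposition is the heart of the proof.

\begin{prop}\label{ideal}
Let $p$ be a point with $p^0$ invertible. If $\eq_{T_A}$ defines $X_A$ at $p\iota$ and $\eq_{T_B}$ defines $X_B$ at $\sigma p$, then $\eq_A\cup\eq_B\cup\eq_{A|B}$ defines $X$ at $p$.
\end{prop}

\begin{proof}
Let $J\subset\OO_p$ be the ideal generated by $\eq_A\cup\eq_B\cup\eq_{A|B}$. Pulling back the hypotheses along $P\mapsto P\iota$ and $P\mapsto\sigma P$, we see that $J$ is also generated by $\eq_{A|B}$, all $g(P\iota)$ with $g\in I(X_A)$, and all $h(\sigma P)$ with $h\in I(X_B)$. Hence $J\subset I(X)\OO_p$ by Lemma~\ref{glue}(a).

Conversely, let $f\in I(X)$. By Lemma~\ref{glue}(b), the polynomial $f(QMS)$ vanishes on $X_A\times R\times X_B$. The ideal of a product of affine varieties is generated by the ideals of the factors \cite[Chapter 1, \S2.2]{Sha}. So there is a polynomial identity
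\[
f(QMS)=\sum_iu_i(Q,M,S)\,g_i(Q)+\sum_jv_j(Q,M,S)\,h_j(S),
\]
with $g_i\in I(X_A)$ and $h_j\in I(X_B)$, valid for all equivariant matrices $Q,M,S$. Substitute
\[
Q=P\iota,\qquad M=(P^0)^{-1},\qquad S=\sigma P,
\]
whose entries lie in $\OO_p$. This gives $f(\widehat P)\in J$. By Lemma~\ref{complement}, $P\equiv\widehat P$ entrywise modulo $J$. Therefore $f(P)\in J$.
\end{proof}

It remains to count the equations. Let $X^\circ\subset X$, $X_A^\circ\subset X_A$ and $X_B^\circ\subset X_B$ be the open subsets where $P^0$, $\sigma Q$ and $S\iota$, respectively, are invertible. By \eqref{noevol} they are nonempty, hence dense.

\begin{lem}\label{count}
The map $(P,M)\mapsto(P\iota,M\sigma P)$ is an isomorphism $X^\circ\times R^\times\to X_A^\circ\times X_B^\circ$. Consequently $\dim X=\dim X_A+\dim X_B-m_1(2)$, and
\[
\codim X=\codim X_A+\codim X_B+|\eq_{A|B}|.
\]
\end{lem}

\begin{proof}
We claim that the inverse is
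\[
(Q,S)\longmapsto\bigl(Q(S\iota)^{-1}S,\ (S\iota)(\sigma Q)^{-1}\bigr).
\]
By Lemma~\ref{glue}, the two maps take values in $X_A\times X_B$ and $X\times R^\times$. Starting from $(P,M)$, we get $\sigma Q=P^0$ and $S\iota=MP^0$, both invertible. We then come back to $(\widehat P,M)$, and $\widehat P=P$ by Lemmas~\ref{complement} and \ref{glue}(a). Starting from $(Q,S)$, we get $P\iota=Q$, so that $P^0=\sigma Q$ is invertible, and $M\sigma P=(S\iota)(\sigma Q)^{-1}(\sigma Q)(S\iota)^{-1}S=S$. This proves the claim and the formula for the dimension. The formula for the codimension follows from \eqref{number}.
\end{proof}

\begin{thm}\label{main}
Let $G$ be any group of permutations of $\Sigma$. Let $T$ be a tree with $n\geq3$ leaves whose interior nodes have degree at least three, and let $D$ be the set of these degrees. For each $d\in D$, let $\eq_{T_d}$ be any list of $\codim CV_G(T_d)$ polynomials that defines $CV_G(T_d)$ at general points of no evolution. Then $\eq_T$ consists of $\codim CV_G(T)$ polynomials, and it defines $CV_G(T)$ scheme theoretically on an open set containing the general points of no evolution.

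More precisely, $\eq_T$ defines $CV_G(T)$ at $\pi_n$ whenever $\pi$ has full support and $\eq_{T_d}$ defines $CV_G(T_d)$ at $\pi_d$ for all $d\in D$.
\end{thm}

\begin{proof}
The conditions in the last sentence hold for general $\pi$, so it suffices to prove that sentence and the count. We use induction on $n$. For a claw tree there is nothing to prove. Otherwise, by \eqref{noevol} and the induction hypothesis for $T_A$ and $T_B$, Proposition~\ref{ideal} applies at $p=\pi_n$, and Lemma~\ref{count} gives the number of equations.
\end{proof}

\begin{rem}
The claw tree hypothesis \cite[5.2]{CFM} was not used, but it is in fact always true. Flatten the tensors of $T_d$ with a single leaf on the side $A$. The hypothesis asks that the Jacobian matrix of $\eq_{T_d}$ at a general $\pi_d$ keep its rank when the columns corresponding to the coordinates of $P^0$ are deleted. The linear space $\{M\pi_d:M\in R\}$ passes through $\pi_d$ and lies in $CV_G(T_d)$, so it lies in the kernel of this matrix. On it, $P^0=M\diag(\pi)$ takes every value in $R$. Hence each deleted column is a linear combination of the remaining ones.
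\end{rem}

\section{Explicit equations for claw trees}

We now give lists $\eq_{T_d}$ for all $G$ and all $d\geq3$. The polynomials are classical: they are the commutation relations of Strassen \cite{Strassen} and of Allman and Rhodes \cite{AR03}, and minors of flattenings. The only task is to select the right number of them.

Call a word in $\Sigma^d$ \emph{almost constant} if at least $d-1$ of its letters are equal. Such a word is either constant, or is specified by a position and an ordered pair of distinct letters. So the almost constant words form
\[
\delta=d\,(m_1(2)-m_1)+m_1
\]
orbits under $G$. To every other word $w$ we attach a polynomial $h_w$ of degree $\kappa+1$.

If $d=3$, then $w=xyz$ has three distinct letters. Consider the slices $K_s=(p_{uvs})_{u,v\in\Sigma}$ and their sum $K=\sum_{s\in\Sigma}K_s$, and put
\[
h_w=\bigl(K_x\adj(K)K_z-K_z\adj(K)K_x\bigr)_{x,y},
\]
where $\adj$ denotes the adjugate matrix.

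If $d\geq4$, choose a bipartition $A|B$ of the positions such that neither subword $w_A$, $w_B$ is constant. To see that one exists, take $i,j$ with $w_i\neq w_j$ and try $A=\{i,j\}$. This fails only if all the other letters are equal to some $x$. In that case $w_i\neq x\neq w_j$, since $w$ is not almost constant, and $A=\{i,l\}$ works for any third position $l$. Let $h_w$ be the minor of the flattening along $A|B$ whose rows are the $\kappa$ constant words followed by $w_A$, and whose columns are the $\kappa$ constant words followed by $w_B$.

\begin{prop}\label{claw}
Let $\eq_{T_d}$ consist of one polynomial $h_w$, restricted to $(\otimes^dW)^G$, for each $G$-orbit of words that are not almost constant. Then $\dim CV_G(T_d)=\delta$ and $|\eq_{T_d}|=\codim CV_G(T_d)$. If $\pi$ has full support, then $CV_G(T_d)$ is smooth at $\pi_d$ and $\eq_{T_d}$ defines it there.
\end{prop}

\begin{proof}
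The parametrization is $p_w=\sum_u\prod_iM^i_{u,w_i}$. Each flattening of such a tensor has rank at most $\kappa$, so $h_w$ vanishes on it if $d\geq4$. If $d=3$, then $K_s=(M^1)^t\Lambda_sM^2$ with $\Lambda_s$ diagonal. Writing $\Lambda=\sum_s\Lambda_s$, we get
\[
K_x\adj(K)K_z=\det(M^1M^2)\,(M^1)^t\Lambda_x\adj(\Lambda)\Lambda_zM^2,
\]
which is symmetric in $x$ and $z$. Thus in both cases $CV_G(T_d)$ lies in the scheme $Z$ defined by $\eq_{T_d}$.

Let $c=\prod_x\pi_x\neq0$. We claim that $\mathrm dh_w=c\,\mathrm dp_w$ at $\pi_d$. If $d\geq4$, the submatrix defining $h_w$ equals $\diag(\pi,0)$ at $\pi_d$, and its only nonzero cofactor is that of $p_w$. If $d=3$, the only nonzero entry of $K_s$ at $\pi_3$ is $\pi_s$, in position $(s,s)$. Column $y$ of both $K_x$ and $K_z$ is then zero, so in each product only the derivative of the last factor contributes. Row $x$ of $K_x\adj(K)$ is $c$ times the unit vector at $x$, and row $x$ of $K_z\adj(K)$ is zero. The claim follows. The $p_w$, one for each orbit of words, are coordinates on $(\otimes^dW)^G$. Hence $Z$ is smooth of dimension $\delta$ at $\pi_d$.

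Finally, the derivative of the parametrization at $(I,\dots,I)$, in the direction $M\in R$ on the $i$-th edge, is
\[
\sum_{x,y}M_{x,y}\;x^{\otimes(i-1)}\otimes y\otimes x^{\otimes(d-i)}.
\]
Taking for $M$ the indicator matrices of the orbits in $\Sigma^2$, we obtain all $\delta$ orbit sums of almost constant words. So $\dim CV_G(T_d)\geq\delta$. The local ring of $Z$ at $\pi_d$ is a domain of dimension $\delta$, and that of $CV_G(T_d)$ is a quotient of it of dimension at least $\delta$. The two rings therefore coincide, and all the assertions follow.
\end{proof}

In particular we recover the dimension formula and the smoothness statement of \cite{CFM}, and the complete intersection becomes explicit in all cases.

\begin{cor}
For every $G$ and $T$, the variety $CV_G(T)$ has dimension $|E(T)|(m_1(2)-m_1)+m_1$. On an open set containing every $\pi_n$ with $\pi$ of full support, it is smooth and is defined scheme theoretically by $\codim CV_G(T)$ polynomials of degree at most $\kappa+1$.
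\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to the lists of Proposition~\ref{claw}. Marginalization is linear, and the edge invariants have degree $m_k+1\leq\kappa+1$. Dimension and smoothness follow by induction from Proposition~\ref{claw} and Lemma~\ref{count}, since $|E(T_A)|+|E(T_B)|=|E(T)|+1$ and the isomorphism of that lemma sends $(\pi_n,I)$ to $(\pi_{a+1},\pi_{b+1})$.
\end{proof}

\begin{example}
For $\kappa=4$ there are $24$ words of three distinct letters. The tripod is thus locally defined by $24$ quintics for the general Markov model ($G$ trivial), and by $12$ quintics for the strand symmetric model ($G$ generated by a double transposition). The equations used for these two models in \cite[Section 6]{CFM} have degree $13$. For the Jukes--Cantor model ($G=\mathfrak S_4$) we get one quintic, where \cite{CFM} has a cubic. In that model $m_1(2)=2$, $m_1(3)=5$ and $m_1(4)=15$, so a trivalent quartet requires $1+1+(15-5-5+2)=9$ equations, in agreement with \cite[Section 6.1]{CFM}.
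\end{example}

\begin{thebibliography}{99}

\bibitem{AR03} E. S. Allman and J. A. Rhodes, Phylogenetic invariants for the general Markov model of sequence mutation, \emph{Math. Biosci.} 186 (2003), 113--144.

\bibitem{AR08} E. S. Allman and J. A. Rhodes, Phylogenetic ideals and varieties for the general Markov model, \emph{Adv. in Appl. Math.} 40 (2008), 127--148.

\bibitem{CF08} M. Casanellas and J. Fern\'andez-S\'anchez, Geometry of the Kimura 3-parameter model, \emph{Adv. in Appl. Math.} 41 (2008), 265--292.

\bibitem{CF11} M. Casanellas and J. Fern\'andez-S\'anchez, Relevant phylogenetic invariants of evolutionary models, \emph{J. Math. Pures Appl.} 96 (2011), 207--229.

\bibitem{CF23} M. Casanellas and J. Fern\'andez-S\'anchez, Phylogenetic invariants: from the general Markov to equivariant models, arXiv:2310.18053.

\bibitem{CFGHS} M. Casanellas, J. Fern\'andez-S\'anchez, E. Gross, B. Hollering and S. Sullivant, Phylogenetic networks evolving under equivariant models, arXiv:2612.22781.

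\bibitem{CFMgroup} M. Casanellas, J. Fern\'andez-S\'anchez and M. Micha{\l}ek, Local description of phylogenetic group-based models, arXiv:1402.6945.

\bibitem{CFM} M. Casanellas, J. Fern\'andez-S\'anchez and M. Micha{\l}ek, Complete intersection for equivariant models, arXiv:1512.07174. Published as: Local equations for equivariant evolutionary models, \emph{Adv. Math.} 315 (2017), 285--323. Numbering refers to the arXiv version.

\bibitem{CHT} M. Casanellas, R. Homs and A. Torres, A novel algebraic approach to time-reversible evolutionary models, arXiv:2309.02276.

\bibitem{Chang} J. T. Chang, Full reconstruction of Markov models on evolutionary trees: identifiability and consistency, \emph{Math. Biosci.} 137 (1996), 51--73.

\bibitem{DK} J. Draisma and J. Kuttler, On the ideals of equivariant tree models, \emph{Math. Ann.} 344 (2009), 619--644. Numbering refers to arXiv:0712.3230.

\bibitem{PSX} A. P. Parikh, L. Song and E. P. Xing, A spectral algorithm for latent tree graphical models, \emph{Proc. 28th International Conference on Machine Learning}, 2011.

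\bibitem{Serre} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Springer, 1977.

\bibitem{Sha} I. R. Shafarevich, \emph{Basic Algebraic Geometry 1}, 3rd ed., Springer, 2013.

\bibitem{Strassen} V. Strassen, Rank and optimal computation of generic tensors, \emph{Linear Algebra Appl.} 52/53 (1983), 645--685.

\end{thebibliography}

\end{document}
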